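\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{ThmDef}[Lem]{Theorem/Definition}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Exa}{Example}

\newcommand{\dP}{\mathbb P}
\newcommand{\dC}{\mathbb C}

\begin{document}

\title[Division with Remainder and $A_j$-Singularities]{Division with
Remainder and Surfaces with\\ Many $A_j$-Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14J17, 14J70}
\keywords{many cusps, many singularities, prescribed critical values}

\begin{abstract}
We give a short algebraic proof of Labs's theorem that $\dP^3(\dC)$ contains
surfaces of degree $d$ with about $\frac{3j+2}{6j(j+1)}d^3$ singular points of
type $A_j$. We obtain his exact number for all $d>j\ge1$, on surfaces without
any other singularity.

Plane trees and Riemann's Existence Theorem are not needed. They are replaced
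by a division with remainder and by the fact that $n$ hypersurfaces in $\dP^n$
always meet.
\end{abstract}

\maketitle

\section{Introduction}

How many singular points of a given type can a surface of degree $d$ in
$\dP^3:=\dP^3(\dC)$ have? For the type $A_j$, with local equation
$x^2+y^2+z^{j+1}=0$, write $\mu_{A_j}(d)$ for the maximum. Its value is known
in only a few cases. For large $d$, the standard lower bound for nodes ($j=1$)
comes from Chmutov's surfaces \cite{Chm}.

Labs \cite{Labs} extended this bound to all $j$. Throughout, let $d>j\ge1$ and
\begin{equation}\label{eqnab}
a:=\Bigl\lfloor\frac{d}{j+1}\Bigr\rfloor,\qquad
b:=\Bigl\lfloor\frac{d-1}{j}\Bigr\rfloor-a,\qquad
\nu:=\begin{cases}\frac13d(d-3),&3\mid d,\\[0.2em]
\frac13(d(d-3)+2),&3\nmid d.\end{cases}
\end{equation}
His main result \cite[corollary 9]{Labs} is the existence of surfaces which
show
\begin{equation}\label{eqnMain}
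\mu_{A_j}(d)\ \ge\ \binom d2\,a+\nu\,b\ =\ \frac{3j+2}{6j(j+1)}\,d^3+O(d^2).
\end{equation}
For fixed $j$ and large $d$, this exceeds three quarters of Miyaoka's upper
bound \cite{Miy}. We reprove the result in corollary \ref{corMain}, and we also
show that the surfaces can be taken smooth away from these points.

The surfaces are built from Chmutov's polynomial in two variables and a
polynomial $M^j_d(z)$ of degree $d$. The latter must have $a$ critical points of
multiplicity $j$ over $-1$ and $b$ of them over $+1$, and its existence is the
main difficulty. Labs constructs a plane tree, in a way that depends on $d$
modulo $j(j+1)$, and converts it into a polynomial by Riemann's Existence
Theorem. Escudero \cite{Esc1,Esc2} recently improved the lower order terms of
(\ref{eqnMain}) for $3\mid d$ by changing the polynomial in two variables; his
polynomials in one variable again come from trees. One can also deduce the
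existence of $M^j_d$ from Thom's theorem on polynomials with given ramification
\cite{Thom,EKS,KZ}. The usual proof of that theorem has the same two stages: an
inductive construction of the monodromy, followed by Riemann's Existence
Theorem.

Our proof has neither stage. We write down $a+b$ homogeneous equations in
$a+b+1$ unknowns and check that \emph{every} nonzero solution gives a
polynomial $M^j_d$. A nonzero solution exists by the projective dimension
theorem \cite[theorem I.7.2]{Har}:
\begin{itemize}
\item[$(*)$] \emph{Any $n$ forms of positive degree in $n+1$ variables have a
common zero in $\dC^{n+1}\setminus\{0\}$.}
\end{itemize}
Here the zero polynomial counts as a form of every degree. Apart from $(*)$, we
only quote B\'ezout's bound for plane curves and the Morse lemma.

Several ingredients have earlier sources. Beardon, Carne and Ng \cite{BCN} take
the critical points as unknowns and use homogeneity to show that every list of
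critical values occurs. Their statement leaves open whether critical points
with the same value coincide, which is what matters here. Homogeneity also
underlies the enumeration of polynomials by the Lyashko--Looijenga map
\cite[chapter 5]{LZ}. Differentiating a factorization is a standard device for
computing Belyi maps, named after Atkin and Swinnerton-Dyer
\cite[section 2]{SV}. What we add is the choice of equations in lemma
\ref{lemDiv}: there are few enough of them for $(*)$ to apply, and they force
the critical points to be distinct. We know of no earlier use of this choice.

Section \ref{secChm} contains Chmutov's count, which \cite{Labs} quotes; we
include a proof to be self-contained. The new argument occupies sections
\ref{secDiv} and \ref{secM}. The appendix, which is not needed for
(\ref{eqnMain}), extends it to arbitrary multiplicities.

\section{Chmutov's Polynomials}\label{secChm}

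By a \emph{critical point of multiplicity $j$} of $g\in\dC[z]$ we mean a zero
of $g'$ of order exactly $j$. A critical point of a function of two variables
is \emph{non-degenerate} if the Hessian determinant does not vanish there.

Let $T:=\{u\in\dC^3: u_1u_2u_3=1\}$, and define $\pi:T\to\dC^2$ by
\[
\pi(u)=(x,y):=(u_1+u_2+u_3,\ u_1^{-1}+u_2^{-1}+u_3^{-1}).
\]
The $u_i$ are the roots of $X^3-xX^2+yX-1$. So $\pi$ identifies $\dC^2$ with
the unordered triples of product $1$, and it is locally biholomorphic wherever
the $u_i$ are distinct. The power sums $p_n=\sum u_i^n$ satisfy $p_0=3$,
$p_1=x$, $p_2=x^2-2y$ and $p_n=xp_{n-1}-yp_{n-2}+p_{n-3}$. Hence the
\emph{folding polynomial} (see \cite{Wit})
\[
F_d(x,y):=2+p_d(x,y)+p_d(y,x)
\]
has degree $d$ and leading form $x^d+y^d$. By construction,
\[
F_d(\pi(u))=h(u_1^d,u_2^d,u_3^d),\qquad\text{where }\
h(v):=2+\sum_{i=1}^3(v_i+v_i^{-1}).
\]

\begin{Lem}[Chmutov \cite{Chm}]\label{lemChm}
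All critical points of $F_d$ are non-degenerate. Exactly $\binom d2$ of them
have value $0$, exactly $\nu$ have value $-1$, and the rest have value $8$.
\end{Lem}

\begin{proof}
Use $\log v_1,\log v_2$ as local coordinates on $T$. Then $h$ is critical where
the three numbers $v_i-v_i^{-1}$ agree, and its Hessian determinant is
$c_1c_2+c_1c_3+c_2c_3$ with $c_i=v_i+v_i^{-1}$. Thus $h$ has the following
non-degenerate critical points, where $\omega$ is either primitive cube root of
unity:
\[
\begin{array}{c|ccc}
v&(1,-1,-1)&(\omega,\omega,\omega)&(1,1,1)\\ \hline
h(v)&0&-1&8\\
\text{Hessian determinant}&-4&3&12
\end{array}
\]
The map $u\mapsto(u_1^d,u_2^d,u_3^d)$ is locally biholomorphic on $T$. So each
preimage $u$ of such a $v$ with distinct coordinates gives a non-degenerate
critical point $\pi(u)$ of $F_d$. We count these $u$ up to order.

For $v=(1,-1,-1)$ we choose two distinct $d$-th roots of $-1$. They determine
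the remaining coordinate, which is a $d$-th root of $1$. This gives
$\binom d2$ points.

A point $v=(\rho,\rho,\rho)$ with $\rho^3=1$ has $d^2$ preimages. Each of the
three equations $u_i=u_k$ holds for $d$ of them, and all three hold for
$e_\rho:=\#\{\lambda:\lambda^3=1,\ \lambda^d=\rho\}$ of them. This gives
$\frac16(d^2-3d+2e_\rho)$ points. We have $e_\omega=0$ if $3\mid d$ and
$e_\omega=1$ otherwise, so the two choices of $\omega$ contribute $\nu$ points
together.

Since $\sum_\rho e_\rho=3$, we have found
$\binom d2+\frac12(d^2-3d+2)=(d-1)^2$ critical points in all. By B\'ezout's
bound there are no others, because the two partial derivatives of $F_d$ have
the coprime leading forms $dx^{d-1}$ and $dy^{d-1}$.
\end{proof}

\section{Multiple Roots via Division with Remainder}\label{secDiv}

For a polynomial $A$ of degree $m$, divisibility of $G$ by $A^{j+1}$ normally
takes $(j+1)m$ equations. If $A^j$ already divides $G'$, then $m$ equations are
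enough. Primes always denote derivatives with respect to $z$.

\begin{Lem}\label{lemDiv}
Let $\xi$ be a tuple of variables, and let $A,G\in\dC[\xi,z]$ be forms of
degrees $m$ and $d$ with $(j+1)m\le d$. Suppose that $A$ is monic of degree $m$
in $z$ and that $A^j\mid G'$. Then there are $m$ forms of positive degree in
$\xi$ such that $A^{j+1}\mid G$ holds in $\dC[z]$ at each of their common
zeros.
\end{Lem}

\begin{proof}
For $m=0$ we have $A=1$, so let $m\ge1$. Divide with respect to $z$:
\[
G=QA^{j+1}+R,\qquad R=\sum_{0\le k<(j+1)m}R_k(\xi)\,z^k.
\]
Division by a monic form preserves homogeneity, so $R_k$ is a form of degree
$d-k>0$. Take $R_0$ and the $m-1$ forms $R_k$ with $jm<k<(j+1)m$. At a common
zero of these, $R'=G'-(QA^{j+1})'$ is a multiple of $A^j$ of degree less than
$jm$. Hence $R'=0$, and so $R=R_0=0$.
\end{proof}

\section{The Polynomials $M^j_d(z)$}\label{secM}

We first carry out the construction in a small case.

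\begin{Exa}
Let $d=6$ and $j=2$, so that $a=2$ and $b=0$. Put
$A=(z-s_1)(z-s_2)=z^2+pz+q$, and define $P$ by $P'=zA^2$ and $P(0)=0$. The
remainder of $P+w^6$ modulo $A^3$ is $R=P+w^6-\frac16A^3$. Of its six
coefficients, lemma \ref{lemDiv} selects $R_5=-\frac1{10}p$ and
$R_0=w^6-\frac16q^3$. The solution $p=0$, $q=1$, $w^6=\frac16$ gives
$P/w^6=(z^2+1)^3-1$, which has two critical points of multiplicity $2$ over
$-1$.\hfill$\Box$
\end{Exa}

\begin{ThmDef}\label{thmM}
Let $d>j\ge1$, and let $a,b$ be as in \textup{(\ref{eqnab})}. There is a
polynomial $M^j_d\in\dC[z]$ of degree $d$ with exactly $a$ critical points of
value $-1$ and exactly $b$ of value $+1$, all of multiplicity $j$. Any further
critical point has value $0$.
\end{ThmDef}

\begin{proof}
From $a\ge1$ and $(j+1)a\le d\le(j+1)a+j$ we get $ja\le d-1<j(2a+1)$. Thus
$0\le b\le a$, and in particular $(j+1)b\le d$. Put $r:=d-1-j(a+b)\ge0$.

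\emph{The equations.} Take $a+b+1$ unknowns
$\xi=(s_1,\dots,s_a,t_1,\dots,t_b,w)$, and define $A,B,P$ by
\[
A=\prod_{i=1}^a(z-s_i),\qquad B=\prod_{i=1}^b(z-t_i),\qquad
P'=z^rA^jB^j,\qquad P(0)=0.
\]
Then $P$ is a form of degree $d$ in $(\xi,z)$ with leading term $z^d/d$. Lemma
\ref{lemDiv}, applied to the pairs $(A,P+w^d)$ and $(B,P-w^d)$, yields $a+b$
forms. By $(*)$ they have a common zero $\xi\ne0$, which we now fix. Then
\begin{equation}\label{eqnDiv}
A^{j+1}\mid P+w^d,\qquad B^{j+1}\mid P-w^d.
\end{equation}

\emph{The number $w$ is not zero.} Otherwise, by (\ref{eqnDiv}) and $P(0)=0$,
every root of $P'$ is a root of $P$. If $P$ has $k$ distinct roots, then $P'$
has $d-k$ roots counted with multiplicity, so $k=1$. Hence $P=z^d/d$, and all
$s_i$ and $t_i$ vanish. This contradicts $\xi\ne0$.

\emph{The critical points are distinct.} Put $M^j_d:=P/w^d$. It takes the value
$-1$ at the roots of $A$, the value $+1$ at the roots of $B$, and the value $0$
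at $0$. So $A$, $B$ and $z$ are pairwise coprime. A root of $A$ of order $e$ is
therefore a zero of $P'$ of order exactly $je$, and thus a zero of $P+w^d$ of
order exactly $je+1$. Now (\ref{eqnDiv}) gives $(j+1)e\le je+1$, that is,
$e=1$. The same argument applies to $B$. All claims can now be read off from
$P'=z^rA^jB^j$.
\end{proof}

It remains to add the two polynomials, as Chmutov and Labs do.\footnote{The
equation in \cite[corollary 9]{Labs} is printed with $M^j_d$ in place of
$\frac12(M^j_d+1)$. The count stated there corresponds to the normalization
used here, which is that of \cite[corollary 6]{Labs}.}

\begin{Cor}[Labs's theorem]\label{corMain}
Let $d>j\ge1$. The surface of degree $d$ in $\dP^3$ with affine equation
\[
F_d(x,y)+\tfrac12\bigl(M^j_d(z)+1\bigr)=0
\]
has exactly $\binom d2\,a+\nu\,b$ singular points, all of type $A_j$.
\end{Cor}

\begin{proof}
The leading form $x^d+y^d+cz^d$, $c\neq0$, defines a smooth plane curve, so the
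surface is smooth at infinity. An affine point is a singular point of the
surface if and only if $(x,y)$ is critical for $F_d$, $z$ is critical for
$M^j_d$, and $M^j_d(z)=-1-2F_d(x,y)$. The critical values of $F_d$ lie in
$\{0,-1,8\}$ and those of $M^j_d$ in $\{-1,0,1\}$. So the pair of values must
be $(0,-1)$ or $(-1,1)$. By lemma \ref{lemChm} and theorem \ref{thmM}, these
pairs occur at $\binom d2a$ and $\nu b$ points, respectively.

At such a point $(x_0,y_0,z_0)$, the Morse lemma gives local coordinates $X,Y$
with $F_d-F_d(x_0,y_0)=X^2+Y^2$. As $z_0$ has multiplicity $j$, there is a
local coordinate $Z$ with $\frac12(M^j_d-M^j_d(z_0))=Z^{j+1}$. The equation of
the surface becomes $X^2+Y^2+Z^{j+1}=0$.
\end{proof}

Since $a=\frac d{j+1}+O(1)$ and $b=\frac d{j(j+1)}+O(1)$, the coefficient of
$d^3$ in this count is $\frac1{2(j+1)}+\frac1{3j(j+1)}=\frac{3j+2}{6j(j+1)}$.
This completes the proof of (\ref{eqnMain}).

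\appendix
\section{On Arbitrary Multiplicities}

The argument does not require the multiplicities to be equal. It therefore also
proves the theorem of Thom mentioned in the introduction.

\begin{Prop}[\cite{Thom,EKS,KZ}]\label{propThom}
Let $c_1,\dots,c_k\in\dC$ be distinct. For each $i$, let
$m_{i1},\dots,m_{in_i}$ be a nonempty list of positive integers with sum $m_i$.
Suppose that $\sum_i m_i=d-1$ and that $m_i+n_i\le d$ for all $i$. Then some
polynomial of degree $d$ has, for each $i$, exactly $n_i$ critical points of
value $c_i$, with multiplicities $m_{i1},\dots,m_{in_i}$.
\end{Prop}

\begin{proof}
With unknowns $s_{il}$ and $w$, define $P$ by
$P'=\prod_{i,l}(z-s_{il})^{m_{il}}$ and $P(0)=0$. For each $i$, let $R$ be the
remainder of $P-c_iw^d$ modulo $\prod_l(z-s_{il})^{m_{il}+1}$. The conditions
$R(0)=0$ and $\deg R\le m_i$ are $n_i$ homogeneous equations of positive
degree. They imply $R=0$, because $\prod_l(z-s_{il})^{m_{il}}$ divides $R'$. By
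$(*)$, all these equations have a common nonzero solution. If $w=0$, then $P$
vanishes at all its critical points and at $0$, so $P=z^d/d$ and the solution
is zero. Hence $w\ne0$, and $P/w^d$ takes the value $c_i$ at $s_{il}$. In
particular, points $s_{il}$ with different $i$ are distinct. Suppose that
exactly $e\ge1$ of the $s_{il}$ equal a given point, and that their
multiplicities add up to $m$. Then $P-c_iw^d$ vanishes there to order exactly
$m+1$ and at least $m+e$, so $e=1$.
\end{proof}

If $r>0$, the polynomial of theorem \ref{thmM} has an extra critical point of
multiplicity $r<j$ over $0$. This choice keeps it from producing singularities.
The polynomials in \cite{Labs} have no critical values other than $\pm1$.
Proposition \ref{propThom} gives this variant as well: the extra point may be
placed over $+1$, since $(j+1)b+r+1=d-ja+b\le d$.

\end{document}
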